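\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\W}{\mathsf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Trans}{\operatorname{Trans}}

\begin{document}

\title[Size and regularity in strongly distributional chaos]{Size and regularity in strongly distributional chaos of orbits that are not uniformly hyperbolic}
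\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou and Tian found uncountable strongly scrambled sets in three classes of orbits that are not uniformly hyperbolic. They assumed a non-hyperbolic homoclinic class, or a H\"older derivative together with a hyperbolic measure whose support is not hyperbolic. We prove that all five statistical classes of transitive points of such a homoclinic class contain strongly scrambled Cantor sets, with packing entropy approaching the supremum of the entropies of its horseshoes. Exactly one of the five contains a strongly scrambled set of second category, and no such set has the Baire property. We also prove that the H\"older assumption is optimal. For every modulus of continuity that is not H\"older, on every closed manifold of dimension at least two, there is a diffeomorphism of that regularity which has such a measure while all its irregular points are uniformly hyperbolic. In dimension at least four there is one with no irregular point and no Li--Yorke pair.
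\end{abstract}

\maketitle

\section{Introduction}

By Birkhoff's theorem, no invariant measure sees the orbits along which time averages diverge. These orbits can nevertheless be abundant. Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$. For $x\in M$, write $\omega(f,x)$ for the $\omega$-limit set and $V_f(x)$ for the set of limit points of
$$\cE_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx}.$$
The point $x$ is \emph{irregular} if $V_f(x)$ is not a singleton. Irregular points carry full entropy in full shifts and in uniformly hyperbolic systems \cite{PP,BS}. Under specification they also exhibit distributional chaos \cite{CT}.

Call a point $x$ \emph{uniformly hyperbolic} if $\omega(f,x)$ is a hyperbolic set, and call an invariant measure $\mu$ \emph{uniformly hyperbolic} if its support $S_\mu$ is. Results obtained inside a single horseshoe say nothing about points that are not uniformly hyperbolic. Hou and Tian \cite{HT} studied these points by means of the following strengthening of the distributional chaos of Schweizer and Sm\'ital \cite{SS}.

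Let $\mathcal A$ be the set of nondecreasing maps $\alpha:\mathbb N\to[0,\infty)$ with $\alpha(n)\to\infty$ and $\alpha(n)/n\to0$. A pair $x,y$ is \emph{$\alpha$-DC1-scrambled} if
\begin{align}
&\liminf_{n\to\infty}\frac1n\big|\{0\le j<n:d(f^jx,f^jy)<t_0\}\big|=0\quad\text{for some }t_0>0,\label{far}\\
&\limsup_{n\to\infty}\frac1n\Big|\Big\{1\le i\le n:\sum_{j=0}^{i-1}d(f^jx,f^jy)<\alpha(i)t\Big\}\Big|=1\quad\text{for all }t>0.\label{near}
\end{align}
The usual \emph{DC1-scrambled} pairs are those which satisfy \eqref{far} and the weaker condition $\liminf_n\frac1n\sum_{j<n}d(f^jx,f^jy)=0$. A set is scrambled in either sense if all its pairs of distinct points are. A set is \emph{strongly distributional chaotic} if it contains an uncountable $\alpha$-DC1-scrambled set for each $\alpha\in\mathcal A$.

We write $H(p)$ for the homoclinic class of a hyperbolic periodic saddle $p$. An ergodic measure is \emph{hyperbolic} if its Lyapunov exponents are nonzero and take both signs.

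\begin{Thm}[{\cite[Theorem A]{HT}}]\label{known}
Suppose that $f$ has a nontrivial homoclinic class that is not uniformly hyperbolic, or that $Df$ is H\"older and $f$ has a hyperbolic ergodic measure that is not uniformly hyperbolic. Among the recurrent points $x$ that are not uniformly hyperbolic, each of the following conditions defines a strongly distributional chaotic set:
\begin{description}
\item[(a)] $x$ is irregular and all measures in $V_f(x)$ are uniformly hyperbolic;
\item[(b)] some but not all measures in $V_f(x)$ are uniformly hyperbolic;
\item[(c)] $V_f(x)$ is a single uniformly hyperbolic measure.
\end{description}
\end{Thm}

Later work produced uncountable scrambled sets among non-recurrent points \cite{CHLT} and, under non-uniform specification, in over-saturated sets \cite{Yu}. The size of the ambient sets has also been studied: see \cite{HLT} for category, \cite{HT2} for Bowen entropy and \cite{HTZ} for the packing entropy of saturated sets. We consider two further questions. How large can the scrambled sets themselves be? Is the H\"older assumption needed?

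Let $H=H(p)$ be nontrivial and not uniformly hyperbolic, and put $\Trans(H)=\{x\in H:\omega(f,x)=H\}$. These points are recurrent and not uniformly hyperbolic. They fall into five classes:
\begin{description}
\item[$\Gamma_1$] $x$ is irregular and all measures in $V_f(x)$ are uniformly hyperbolic;
\item[$\Gamma_2$] $x$ is irregular and some but not all measures in $V_f(x)$ are uniformly hyperbolic;
\item[$\Gamma_3$] $x$ is irregular and no measure in $V_f(x)$ is uniformly hyperbolic;
\item[$\Gamma_4$] $V_f(x)$ is a single measure, which is uniformly hyperbolic;
\item[$\Gamma_5$] $V_f(x)$ is a single measure, which is not uniformly hyperbolic.
\end{description}
The sets (a), (b), (c) contain $\Gamma_1,\Gamma_2,\Gamma_4$ respectively. Let $h(p)>0$ be the supremum of the topological entropies of the horseshoes containing $p$, and let $h^P$ denote packing entropy. Bowen entropy is of no use here, since it vanishes on DC1-scrambled sets (Section \ref{s-comments}). Our first result is the following.

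\begin{maintheorem}\label{thmA}
Let $f\in\operatorname{Diff}^1(M)$ and let $H=H(p)$ be a nontrivial homoclinic class that is not uniformly hyperbolic. Let $\alpha\in\mathcal A$, let $U$ be a non-empty open subset of $H$, and let $0<h<h(p)$. Then each of the five sets $\Gamma_i\cap U$ contains an $\alpha$-DC1-scrambled Cantor set $S$ with $h^P(S)\ge h$.
\end{maintheorem}

\begin{Rem}\label{rem-opt}
For a $C^\infty$ surface diffeomorphism, $h(p)=h_{top}(f|_H)$ by Katok's theorem and the spectral decomposition of \cite{BuCS}. In that case $h(p)$ cannot be replaced by any larger number.

The points that we construct in $\Gamma_5$ are generic for a measure with support $H$. Hence they return to each of their neighborhoods with positive lower density. Chaos among such points is left open after \cite[Theorem B]{HT}.
\end{Rem}

In $\Gamma_2$ we reach the largest packing entropy that a set of transitive points can have, in any dimension. We also settle the question of category for all five classes.

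\begin{maintheorem}\label{thmB}
Let $f,H,\alpha,U$ be as in Theorem \ref{thmA}.
\begin{description}
\item[(1)] $\Gamma_2\cap U$ contains an $\alpha$-DC1-scrambled set of second category in $H$. The other four classes are meager in $H$.
\item[(2)] $\Gamma_2\cap U$ contains an $\alpha$-DC1-scrambled Cantor set $S$ such that $h^P(S)=h^P(\Trans(H))$.
\item[(3)] Every DC1-scrambled subset of $H$ with the Baire property is meager in $H$.
\end{description}
\end{maintheorem}

Item (1) rests on a theorem of Banakh and Zdomskyy \cite{BZ}. Its proof also answers the question in \cite[Section 7.3]{HT}; see Section \ref{s-comments}. For results like item (3) on Li--Yorke scrambled sets in other settings, see \cite{BHS}.

We turn to regularity. A \emph{modulus} is a continuous, increasing, concave function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0)=0$. It is \emph{H\"older} if $\rho(t)=O(t^\beta)$ as $t\to0$ for some $\beta>0$. A diffeomorphism is $C^{1+\rho}$ if, in charts, a constant multiple of $\rho$ is a modulus of continuity of its derivative.

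Suppose that $\rho$ is H\"older, $f$ is $C^{1+\rho}$, and $\mu$ is a hyperbolic ergodic measure that is not uniformly hyperbolic. By Katok's theory (\cite{Ka}, \cite[Supplement]{KH}, \cite[Section 2]{BuCS}), $S_\mu$ lies in a nontrivial homoclinic class $H(p)$ with $h(p)\ge h_\mu(f)$. So Theorems \ref{thmA} and \ref{thmB} apply under either hypothesis of Theorem \ref{known}. For every other modulus, even the existence of one irregular point that is not uniformly hyperbolic can fail.

\begin{maintheorem}\label{thmC}
Let $\rho$ be a modulus that is not H\"older, and let $\dim M\ge2$.
\begin{description}
\item[(1)] There is a $C^{1+\rho}$ diffeomorphism of $M$ with a hyperbolic ergodic measure $\mu$ such that $S_\mu$ is an infinite odometer, hence not uniformly hyperbolic, and every other $\omega$-limit set is hyperbolic. In particular, every irregular point is uniformly hyperbolic, and the sets (a), (b), (c) of Theorem \ref{known} are empty.
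\item[(2)] If $\dim M\ge4$, there is a $C^{1+\rho}$ diffeomorphism of $M$ with such a measure for which every other $\omega$-limit set is a periodic orbit. It has zero topological entropy, no irregular point and no Li--Yorke pair.
\end{description}
\end{maintheorem}

The closest earlier result is due to Bonatti, Crovisier and Shinohara \cite{BoCS}. Following Pugh \cite{Pu}, they examined the role of smoothness in Pesin theory, and constructed $C^1$ diffeomorphisms with hyperbolic measures on odometers. We take from them the scheme of nested periodic trapping regions and the use of semicontinuity of exponents. Their construction leaves the remaining dynamics uncontrolled, so it does not decide whether Theorem \ref{known} holds in class $C^1$. The main task in Theorem \ref{thmC} is to control every orbit.

\textbf{Organization of this paper.} Section \ref{s-prelim} collects the tools. In Section \ref{s-sat} we construct scrambled Cantor sets of large packing entropy in saturated sets. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{s-AB}. Section \ref{s-C}, which is independent of the earlier ones, proves Theorem \ref{thmC}. Section \ref{s-comments} contains comments and questions.

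\section{Preliminaries}\label{s-prelim}

We scale the metric so that $\operatorname{diam}M\le1$. On probability measures we use the metric $\W(\mu,\nu)=\sup|\int\varphi\,d\mu-\int\varphi\,d\nu|$, where $\varphi$ ranges over the $1$-Lipschitz functions. It induces the weak$^*$ topology, is jointly convex, is bounded by $1$, and satisfies $\W(\delta_x,\delta_y)=d(x,y)$.

\subsection{Packing entropy}
A set is $(n,\eps)$-separated if $d_n(x,y):=\max_{0\le j<n}d(f^jx,f^jy)>\eps$ for any two of its points. Let $\sep_n(Y,\eps)$ be the largest cardinality of such a subset of $Y$, and put
$$\overline h(Y,\eps)=\limsup_{n\to\infty}\frac1n\log\sep_n(Y,\eps).$$
This number does not change if $Y$ is replaced by its closure. We use the packing entropy of Feng and Huang \cite{FH} in the form
$$h^P(Y)=\lim_{\eps\to0}\ \inf\Big\{\sup_i\overline h(Y_i,\eps):Y\subset\bigcup_{i\ge1}Y_i\Big\}.$$
This agrees with their definition, because their $s$-dimensional packing premeasure of $Y_i$ at scale $\eps$ is infinite if $\overline h(Y_i,2\eps)>s$ and zero if $\overline h(Y_i,\eps)<s$.

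\begin{Lem}\label{baire-entropy}
Let $S$ be compact and non-empty. If $\overline h(V,\eps)\ge h$ for every non-empty relatively open $V\subset S$, then $h^P(S)\ge h$.
\end{Lem}
\begin{proof}
By Baire's theorem, every countable cover of $S$ has a member whose closure contains such a set $V$.
\end{proof}

\subsection{Horseshoes in a homoclinic class}\label{s-horse}
A \emph{horseshoe} is an infinite, totally disconnected, transitive, locally maximal hyperbolic set. It is conjugate to an irreducible subshift of finite type. Finitely many horseshoes and periodic orbits homoclinically related to $p$ always lie in one horseshoe containing $p$ (see \cite[Lemma 8]{Ne} and \cite{An}). So for a nontrivial class $H=H(p)$ we may fix horseshoes
$$p\in\Lambda_1\subset\Lambda_2\subset\cdots,\qquad\overline{\textstyle\bigcup_k\Lambda_k}=H,\qquad h_{top}(f|_{\Lambda_k})\to h(p).$$
The period of $\Lambda_{k+1}$ divides that of $\Lambda_k$. After discarding finitely many terms, all the periods equal some $\ell$. Then $\Lambda_k$ is the disjoint union of the sets $f^iX_k$, $0\le i<\ell$, where $X_k=\overline{W^s(p)\cap\Lambda_k}$, and $f^\ell|_{X_k}$ is mixing. The sets $X_k$ increase. Put
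$$X_*=\bigcup_kX_k,\qquad X=\overline{X_*},\qquad\cN=\bigcup_k\cM_f(\Lambda_k),$$
where $\cM_f(\Lambda_k)$ is the set of invariant probability measures on $\Lambda_k$.

Since $H=\bigcup_{i<\ell}f^iX$, every non-empty open $U\subset H$ has a non-empty open subset contained in some $f^iX$. Shrinking $U$ and replacing $p$ by $f^ip$, \emph{we always assume that $U\subset X$}.

We use three standard facts.
\begin{description}
\item[(F1)] Every invariant measure of an irreducible subshift of finite type has a generic point in each cyclic piece \cite[Section 21]{DGS}.
\item[(F2)] On a horseshoe, the entropies of the ergodic measures with infinite minimal support come arbitrarily close to the topological entropy \cite[Theorem B]{LO}.
\item[(F3)] If $\nu$ is ergodic, $h<h_\nu(f)$ and $c>0$, there is $\eps>0$ such that, for all large $n$, every set of $\nu$-measure at least $c$ contains an $(n,\eps)$-separated set with at least $e^{hn}$ points \cite[Theorem 1.1]{Ka}.
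\end{description}

The next lemma is a form of the exponential specification used in \cite{HT}.

\begin{Lem}\label{switch}
Given $k$ and $\eps>0$, there is $m=m(k,\eps)\in\ell\mathbb N$ such that for all $y,z\in X_k$ and $t\ge0$ some $x\in X_k$ satisfies
$$\sum_{j\le t}d(f^jx,f^jy)+\sum_{j\ge t+m}d(f^jx,f^jz)<\eps.$$
\end{Lem}
We say that $x$ \emph{switches from $y$ to $z$ at time $t$}, with error $\eps$.
\begin{proof}
Code $\Lambda_k$ by an irreducible Markov shift. By hyperbolicity there are $C>0$ and $\kappa<1$ such that points whose codes agree on $[-i,i]$ are $C\kappa^i$-close. Choose $i$ with $2C\kappa^i/(1-\kappa)<\eps$. The points $y,z$ lie in the same cyclic piece. So there is $m_0$, depending only on $k$, such that some admissible sequence agrees with the code of $y$ up to position $t+i$ and with the code of $z$ from position $t+i+m_0$ on. The corresponding point works for any $m\ge2i+m_0$.
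\end{proof}

\begin{Lem}\label{avoid}
There is $\delta>0$ such that for every $x\in M$ some $z\in X_1$ satisfies $d(f^jx,f^jz)\ge\delta$ for all $j\ge0$.
\end{Lem}
We say that $z$ \emph{avoids} $x$. The constant $\delta$ is fixed from now on.
\begin{proof}
There are $N\ge1$ and disjoint compact sets $C_0,C_1\subset X_1$ such that every itinerary in $C_0,C_1$ under $f^N$ is realized by a point of $X_1$. Let $2c$ be the distance between these sets. For each $i\ge0$, one of them is at distance at least $c$ from $f^{iN}x$. Hence some $z\in X_1$ has $d(f^{iN}x,f^{iN}z)\ge c$ for all $i\ge0$. By uniform continuity there is $\delta>0$ such that $d(v,w)<\delta$ implies $d_N(v,w)<c$. This $\delta$ works.
\end{proof}

\subsection{Independent sets for residual relations}

\begin{Thm}\label{free}
Let $Y$ be a non-empty Polish space without isolated points, and let $R\subset Y\times Y$ be residual. Call $S\subset Y$ an $R$-set if $(x,y)\in R$ for all distinct $x,y\in S$.
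\begin{description}
\item[(1)] \textup{(Banakh--Zdomskyy \cite[Theorem 1]{BZ})} Some $R$-set is of second category in every non-empty open subset of $Y$.
\item[(2)] \textup{(Kuratowski--Mycielski, see \cite[Theorem 19.1]{Ke})} The compact $R$-sets are residual in the space of non-empty compact subsets of $Y$.
\end{description}
\end{Thm}

\section{Saturated sets}\label{s-sat}

For a set $K$ of invariant measures, let $G_K=\{x:V_f(x)=K\}$ be its saturated set. The restriction of $f\times f$ to
$$Z_k=\bigcup_{i<\ell}f^iX_k\times f^iX_k$$
is conjugate to an irreducible subshift of finite type, and $X_k\times X_k$ is a cyclic piece. For $\zeta>0$, consider the measures $\nu\in\cN$ for which some $f\times f$-invariant probability measure on some $Z_k\cap\{d(x,y)\ge\zeta\}$ has both marginals equal to $\nu$. Let $\cS_\zeta$ be the closure of this set of measures. It is convex, and so is $\cS=\bigcup_{\zeta>0}\cS_\zeta$.

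\begin{maintheorem}\label{thmD}
Let $H=H(p)$ be nontrivial, and let $K\subset\overline\cN$ be a compact connected set that meets $\cS$. Suppose that $K$ contains $\theta\nu+(1-\theta)\nu'$, where $\nu\in\cN$ is ergodic, $\nu'\in\overline\cN$ and $0<\theta\le1$, and let $0<h<\theta h_\nu(f)$. Then for every $\alpha\in\mathcal A$ and every non-empty open $U\subset H$, the set $G_K\cap\Trans(H)\cap U$ contains an $\alpha$-DC1-scrambled Cantor set $S$ with $h^P(S)\ge h$.
\end{maintheorem}

We prescribe $V_f(x)$ by the classical concatenation method \cite{DGS,PS}, and we alternate approach and separation as in \cite{CT,HT}. We add stages with exponentially many choices, and arrange that any two choices are separated later.

\subsection{Some lemmas}

\begin{Lem}\label{split}
Every $\nu\in\cN$ whose support contains no periodic point belongs to $\cS$. Moreover, some $\sigma\in\cS$ has support $H$.
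\end{Lem}
\begin{proof}
For the first statement, push $\nu$ forward by $x\mapsto(x,f^\ell x)$. The function $d(x,f^\ell x)$ has a positive minimum on $S_\nu$.

For the second, let $(q_i)_{i\ge1}$ be periodic points of $X_*$ that are dense in $X$, and let $z_i\in X_1$ avoid $q_i$. Take a limit point of the empirical measures of $(q_i,z_i)$, and average it with its image under $(x,y)\mapsto(y,x)$. The result is carried by some $Z_k\cap\{d\ge\delta\}$. Its two marginals are the same measure $\nu_i$, whose support contains the orbit of $q_i$. Thus $\nu_i\in\cS_\delta$ for every $i$. Since $\cS_\delta$ is closed and convex, it contains $\sigma=\sum_i2^{-i}\nu_i$.
\end{proof}

Call a non-empty subset $Y$ of some $X_k$ \emph{$(\mu,\eps)$-good} if there is a constant $c$ with
$$\W(\cE_n(y),\mu)\le\eps+c/n\qquad\text{for all }y\in Y,\ n\ge1.$$

\begin{Lem}\label{good}
Let $\eps>0$.
\begin{description}
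\item[(a)] For $\mu\in\overline\cN$ there is a $(\mu,\eps)$-good set $\{y\}$ such that a finite part of the forward orbit of $y$ is $\eps$-dense in $H$.
\item[(b)] For $\mu\in\cS_\zeta$ there is a $(\mu,\eps)$-good set $\{y,y'\}$ such that the set of $j\ge0$ with $d(f^jy,f^jy')\le\zeta/2$ has density zero.
\item[(c)] For $\mu=\theta\nu+(1-\theta)\nu'$ and $h$ as in Theorem \ref{thmD}, there is a $(\mu,\eps)$-good set $Y$ with $\sep_n(Y,\eps_0)\ge e^{hn}$ for all large $n$. Here $\eps_0>0$ does not depend on $\eps$.
\end{description}
\end{Lem}
\begin{proof}
(a) Choose $k$ such that $\Lambda_k$ is $\eps/3$-dense in $H$ and carries a measure $\eps/2$-close to $\mu$. Switch at a late time, with error $\eps/3$, from a point of $X_k$ whose forward orbit is dense in $\Lambda_k$ to a generic point of that measure.

(b) Choose an invariant measure on some $Z_k\cap\{d\ge\zeta\}$ whose marginals are $\eps/2$-close to $\mu$. By (F1) it has a generic point $(y,y')\in X_k\times X_k$.

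(c) Fix $h<h'<\theta h_\nu(f)$. Let $3\eps_0$ be the scale given by (F3) for $h'/\theta$ and $c=1/(2\ell)$. Choose $k$ such that $\Lambda_k$ carries $\nu$ and also a measure $\eps/4$-close to $\nu'$. Let $z\in X_k$ be generic for the latter. Put $\eps'=\min\{\eps/4,\eps_0\}$ and $m=m(k,\eps')$.

Let $N$ be a large multiple of $\ell$, and put $u=\lfloor\theta N\rfloor-m$. Since $\nu(X_k)=1/\ell$, Birkhoff's theorem and (F3) give a $(u,3\eps_0)$-separated set $E\subset X_k$ such that
$$|E|\ge e^{uh'/\theta}>e^{hN},\qquad \W(\cE_u(v),\nu)<\eps/4\quad\text{for }v\in E.$$
Concatenate codes as in the proof of Lemma \ref{switch}. For every sequence $(v_i)_{i\ge0}$ in $E$ we obtain $y\in X_k$ such that, for all $i$, the point $f^{iN+j}y$ is $\eps'$-close to $f^jv_i$ for $0\le j<u$, and $\eps'$-close to $f^jz$ for $u+m\le j<N-m$. Let $Y$ be the set of these points. For large $N$ we have $\W(\cE_N(f^{iN}y),\mu)\le\eps$ for all $i$ and all $y\in Y$, so $Y$ is good with $c=N$. Finally, $\sep_{iN}(Y,\eps_0)\ge|E|^i$.
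\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
Fix $\mu'\in K\cap\cS_\zeta$ for some $\zeta>0$, and put $\mu''=\theta\nu+(1-\theta)\nu'$. Any two points of $K$ are joined by arbitrarily fine finite chains in $K$. So there are a sequence $(\mu_i)_{i\ge1}$ in $K$ and a partition of the indices into three infinite sets $I_a,I_b,I_c$ such that:
\begin{itemize}
\item $\W(\mu_i,\mu_{i+1})\to0$, and every tail of the sequence is dense in $K$;
\item $\mu_i=\mu'$ for $i\in I_b$, and $\mu_i=\mu''$ for $i\in I_c$.
\end{itemize}
Let $Y_i\subset X_{k_i}$ be the $(\mu_i,1/i)$-good set, with constant $c_i$, given by the item of Lemma \ref{good} that corresponds to $i$. We may assume that $(k_i)$ is nondecreasing and that $U\cap X_{k_1}$ contains a point $x_0$. Choose $0<\eta\le1$ such that the closed $\eta$-ball about $x_0$ in $H$ lies in $U$. Put $m_i=m(k_i,2^{-i}\eta)$.

\textbf{Step 1: the times.} Put $b_0=0$, $a_i=b_{i-1}+m_i$ and $b_i=a_i+L_i$. The numbers $L_i\in\ell\mathbb N$ are chosen successively, so large that
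\begin{equation}\label{long}
L_i\ge i\,(a_i+m_{i+1}+c_i+c_{i+1}+2)
\end{equation}
and the following hold.
\begin{description}
\item[(La)] If $i\in I_a$, the first $L_i$ iterates of the point of $Y_i$ are $1/i$-dense in $H$, and $\alpha(n)>i(a_i+2)$ for all $n\ge L_i/i$.
\item[(Lb)] If $i\in I_b$, the orbits of the two points of $Y_i$ are more than $\zeta/2$ apart at all but at most $L_i/i$ of the first $L_i$ times.
\item[(Lc)] If $i\in I_c$, then $Y_i$ contains an $(L_i,\eps_0)$-separated set $E_i$ with $|E_i|\ge e^{hL_i}$.
\end{description}

\textbf{Step 2: the orbits.} Given points $y_i\in Y_i$, let $x_i\in X_{k_i}$ switch from $x_{i-1}$ to $f^{-a_i}y_i$ at time $b_{i-1}$, with error $2^{-i}\eta$. We make this choice depend only on $y_1,\dots,y_i$. Since $d(x_i,x_{i-1})<2^{-i}\eta$, the points $x_i$ converge to some $x\in U$. Adding the errors of the switches $i,i+1,\dots$ gives
\begin{equation}\label{trace}
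\sum_{j=0}^{L_i}d(f^{a_i+j}x,f^jy_i)\le2^{1-i}.
\end{equation}
By (La), $x\in\Trans(H)$.

Let $b_i\le n\le b_{i+1}$. The interval $[0,n)$ consists of $[a_i,b_i)$, an initial part of $[a_{i+1},b_{i+1})$, and at most $a_i+m_{i+1}$ other times. By \eqref{trace}, goodness and \eqref{long},
$$\W(\cE_n(x),\mu_i)\le\frac1i+\W(\mu_i,\mu_{i+1})+\frac{a_i+m_{i+1}+c_i+c_{i+1}+2}{n}\le\frac2i+\W(\mu_i,\mu_{i+1}).$$
Hence $V_f(x)=K$.

\textbf{Step 3: the scrambled set.} The product $\Sigma=\prod_{i\in I_c}E_i$ is a Cantor space. List its clopen subsets as $(C_i)_{i\in I_b}$, each one infinitely often. For $\xi\in\Sigma$, choose $y_i$ as follows. If $i\in I_a$, it is the point of $Y_i$. If $i\in I_c$, it is $\xi_i$. If $i\in I_b$, it is the first point of $Y_i$ when $\xi\in C_i$ and the second otherwise. Step 2 gives a point $x(\xi)$. The map $\xi\mapsto x(\xi)$ is a uniform limit of locally constant maps, so it is continuous. Let $S$ be its image.

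Let $\xi\ne\xi'$, and write $x=x(\xi)$, $x'=x(\xi')$. For infinitely many $i\in I_b$, the set $C_i$ contains exactly one of $\xi,\xi'$. For large such $i$, (Lb) and \eqref{trace} give $d(f^jx,f^jx')\ge\zeta/4$ for all but at most $a_i+L_i/i\le2b_i/i$ of the times $0\le j<b_i$. This proves \eqref{far}. For $i\in I_a$ and $L_i/i\le n\le b_i$, (La) and \eqref{trace} give
$$\sum_{j=0}^{n-1}d(f^jx,f^jx')\le a_i+2<\alpha(n)/i.$$
This proves \eqref{near}. In particular $x\neq x'$, so $S$ is an $\alpha$-DC1-scrambled Cantor set.

\textbf{Step 4: entropy.} Let $V\subset S$ be relatively open and non-empty. For all large $i\in I_c$, it contains points $x(\xi)$ with $\xi_i$ taking every value in $E_i$. Keep one point for each value. By \eqref{trace}, these points are $(b_i,\eps_0/2)$-separated when $i$ is large. Since $L_i/b_i\to1$, we get $\overline h(V,\eps_0/2)\ge h$. Lemma \ref{baire-entropy} finishes the proof.\qed

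\section{Homoclinic classes: proofs of Theorems \ref{thmA} and \ref{thmB}}\label{s-AB}

\subsection{Proof of Theorem \ref{thmA}}
By (F2) there is an ergodic $\nu\in\cN$ with infinite minimal support and $h_\nu(f)>h$. Choose $\theta<1$ with $\theta h_\nu(f)>h$, and put $\mu=\theta\nu+(1-\theta)\sigma$, with $\sigma$ from Lemma \ref{split}. Both $\nu$ and $\mu$ belong to $\cS$, and $S_\mu=H$. Let $\mu_p$ be the invariant measure on the orbit of $p$. With brackets denoting line segments, put
$$K_1=[\nu,\mu_p],\quad K_2=[\nu,\mu],\quad K_3=[\tfrac12(\nu+\mu),\mu],\quad K_4=\{\nu\},\quad K_5=\{\mu\}.$$
Measures in $\cN$ are uniformly hyperbolic, and measures with support $H$ are not. Therefore $G_{K_i}\cap\Trans(H)\subset\Gamma_i$. Theorem \ref{thmD} applies to each $K_i$.\qed

\subsection{Proof of Theorem \ref{thmB}(1) and (2)}

\begin{Lem}\label{residual}
The $\alpha$-DC1-scrambled pairs are residual in $X\times X$, and $\Gamma_2$ is residual in $H$.
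\end{Lem}
\begin{proof}
For $r\ge1$, let $O_r$ be the set of pairs such that, for some $n\ge r$, the inequality $\sum_{j<i}d(f^jx,f^jy)<\alpha(i)/r$ holds for more than $(1-1/r)n$ of the indices $1\le i\le n$. Define $O_r'$ in the same way, using the inequality $d(f^{i-1}x,f^{i-1}y)>\delta/2$. These sets are open.

Given $x,y\in X_*$, switch at time $0$ from $y$ to $x$. This gives points $y'$ arbitrarily close to $y$ with $\sum_{j\ge0}d(f^jx,f^jy')<\infty$, so $(x,y')\in O_r$. Switching instead to a point that avoids $x$ gives $(x,y')\in O_r'$. Thus both sets are dense. Every pair in $\bigcap_r(O_r\cap O_r')$ is $\alpha$-DC1-scrambled.

The second statement is a variant of a result in \cite{HLT}. Let $V\subset H$ be open and non-empty, and let $\mathcal V$ be an open set of measures that meets $\overline\cN$. By Lemma \ref{switch} and (F1), the open sets $\bigcup_{n\ge r}\{x\in X:f^nx\in V\}$ and $\bigcup_{n\ge r}\{x\in X:\cE_n(x)\in\mathcal V\}$ are dense in $X$. So the generic $x\in X$ satisfies $\omega(f,x)=H$ and $V_f(x)\supset\overline\cN$. Since $\overline\cN$ contains $\mu_p$ and $\sigma$, such a point is in $\Gamma_2$. Finally, $\Gamma_2$ is invariant and $H=\bigcup_{i<\ell}f^iX$.
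\end{proof}

Choose a zero-dimensional set $Y\subset\Gamma_2\cap U$ that is a dense $G_\delta$ in $U$. It is a Polish space without isolated points, and the $\alpha$-DC1-scrambled pairs are residual in $Y\times Y$. Item (1) follows from Theorem \ref{free}(1) and Lemma \ref{residual}.

For item (2), let $0<h<h^P(\Trans(H))$ be rational; such $h$ exist by Theorem \ref{thmA}. Choose $\eps=\eps(h)$ such that every countable cover of $\Trans(H)$ has a member with $\overline h(\cdot,\eps)>h$. If $V\subset H$ is open and non-empty, the sets $f^{-i}V$, $i\ge1$, cover $\Trans(H)$. A partition of $M$ into $q_i$ sets of $d_i$-diameter at most $\eps$ shows that $\sep_{n+i}(f^{-i}V,\eps)\le q_i\sep_n(V,\eps)$. Hence $\overline h(V,\eps)>h$. By density, the same holds for every non-empty open subset of $Y$.

Let $V$ belong to a countable base of $Y$, and let $r\ge1$. Consider the non-empty compact sets $S\subset Y$ such that
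$$S\cap V=\emptyset\quad\text{or}\quad\sep_n(S\cap V,\eps(h))>e^{hn}\text{ for some }n\ge r.$$
This family is the union of a closed set and an open set, so it is a $G_\delta$. It is dense, because we may add to $S$ a suitable finite separated set taken from an arbitrarily small neighborhood of a point of $S\cap V$. By Theorem \ref{free}(2), some $\alpha$-DC1-scrambled compact set $S$ belongs to all these families, for all $h,V,r$. It has no isolated points, so it is a Cantor set. Lemma \ref{baire-entropy} gives $h^P(S)\ge h^P(\Trans(H))$. The reverse inequality holds because $S\subset\Trans(H)$.\qed

\subsection{Proof of Theorem \ref{thmB}(3)}
Suppose that $S\subset H$ has the Baire property and is not meager. Then there are a non-empty open set $U$ and dense open subsets $O_i\subset U$ with $\bigcap_iO_i\subset S$. As in Section \ref{s-horse}, we assume $U\subset X$. Put
$$\Delta(x,y)=\inf_{n\ge1}\frac1n\sum_{j=0}^{n-1}d(f^jx,f^jy).$$
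This function vanishes on the diagonal and on DC1-scrambled pairs. So it suffices to find $x,y\in S$ with $\Delta(x,y)>0$.

By Lemmas \ref{switch} and \ref{avoid}, some pair in $(U\cap X_*)^2$ has $\Delta>0$. Fix $0<\gamma<\delta$ such that
$$P=\{(x,y)\in(U\cap X_*)^2:\Delta(x,y)>\gamma\}$$
is non-empty. Its closure $\overline P$ in $U\times U$ is a Baire space on which $\Delta\ge\gamma$. We claim that $P\cap(O_i\times U)$ is dense in $P$ for every $i$.

Let $(x,y)\in P$ with $y\in X_k$, and put $c=\min\{\delta,\Delta(x,y)\}$. Take a small $\eps>0$ with $c-3\eps>\gamma$. Put $m=m(k,\eps)$ and fix an integer $t\ge m/\eps$. Choose $x'\in O_i\cap X_*$ with $\sum_{j=0}^td(f^jx,f^jx')<\eps$, and let $z\in X_1$ avoid $x'$. The point $x'$ may lie in a much larger horseshoe, but $y$ and $z$ both lie in $X_k$. So some $y'\in X_k$ switches from $y$ to $z$ at time $t$, with error $\eps$ and gap $m$. Then
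$$\sum_{j=0}^{n-1}d(f^jx',f^jy')\ge\begin{cases}cn-2\eps,&1\le n\le t,\\ c(n-m)-2\eps,&n>t.\end{cases}$$
Since $cm\le\eps t$, it follows that $\Delta(x',y')\ge c-3\eps>\gamma$. For small $\eps$ we also have $y'\in U$, which proves the claim.

By symmetry, $P\cap(U\times O_i)$ is dense in $P$ too. Baire's theorem gives a pair in $\overline P$ with both coordinates in $\bigcap_iO_i\subset S$.\qed

\section{Moduli that are not H\"older: proof of Theorem \ref{thmC}}\label{s-C}

We construct a H\'enon-type map with an unfolded flat homoclinic tangency, near which the return map is exactly another H\'enon-type map that we may choose freely. We then repeat this infinitely often. Intervals of tangency are a familiar device, see \cite{DN}. The idea of placing the unfolding parameter in a gap to obtain hyperbolicity goes back to \cite{NP}.

Let $\KK=\mathbb R$ (the \emph{real case}, for item (1)) or $\KK=\mathbb C$ (the \emph{complex case}, for item (2)). Differentiability is meant over $\mathbb R$. Let $\cG$ be the set of $C^1$ maps $g:\KK\to\KK$ with $|g|\le6$ and $g(x)=0$ for $|x|\ge8$. For $g\in\cG$ and $0<b<1/7$, define a diffeomorphism of $\KK^2$ by
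$$F_{g,b}(x,y)=(g(x)-by,\,x).$$
The orbit of $(x_0,x_{-1})$ is the sequence of points $(x_j,x_{j-1})$, where
\begin{equation}\label{rec}
x_{j+1}+bx_{j-1}=g(x_j).
\end{equation}
Every orbit has $\limsup_{j\to\infty}|x_j|\le6/(1-b)<7$. The box $Q=\{|x|,|y|\le8\}$ is mapped into itself.

\subsection{The model map}
Let $a\ge a_*$, where $a_*$ is a large absolute constant. Let $0<b\le a^{-2}$ and let $n\ge2$ be an integer. The symbol $o(1)$ denotes a quantity that tends to $0$ as $a\to\infty$, uniformly in all other data. Put
$$\lambda=\frac ba,\quad\tau=a+\lambda,\quad u_j=\frac{a^j-\lambda^j}{a-\lambda},\quad u=u_n,\quad\gamma=\frac{2bu_{n-1}}u=2\lambda-\frac{2\lambda^n}u.$$
Then $a^{n-1}\le u=(1+o(1))a^{n-1}$. We assume that $n$ is \emph{admissible}, meaning that
\begin{equation}\label{adm}
a^n\lambda^i\notin(1/a,a)\qquad\text{for all }i\ge1.
\end{equation}
Since $\lambda\le a^{-3}$, one of any three consecutive integers is admissible.

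Put $r=1/100$ and define subsets of $\KK$ by
$$A=\{|x|\le4/\tau\},\qquad J=\{|x-2|\le8r\},\qquad P=\{|x-2|\le8r+r/20\}.$$
In the real case put $B=\{|x-1|\le4/\tau\}$ and $\iota=-1$. In the complex case put $B=\emptyset$ and $\iota=\sqrt{-1}$. Fix a smooth convex function $\psi\ge0$ on $[0,\infty)$ that vanishes exactly on $[0,8r]$ and has $\psi(8r+r/20)=4$.

There is a smooth $\hat g\in\cG$ with the following properties, where $C$ is an absolute constant.
\begin{description}
\item[(g1)] $\hat g(x)=\tau x$ on $A$, and $\hat g(x)=-\tau(x-1)$ on $B$.
\item[(g2)] $\hat g(x)=\gamma x+2(1+b^n)/u+\iota\psi(|x-2|)$ on $P$.
\item[(g3)] $|\hat g|\ge3$ on $\{|x|\le7\}\setminus(A\cup B\cup P)$.
\item[(g4)] For $5/2\le|x|\le7$, $\hat g(x)$ equals $-5$ in the real case and $5x/|x|$ in the complex case.
\item[(g5)] $|D\hat g|\le Ca$ and $|D^2\hat g|\le Ca^2$.
\end{description}
To construct it, fix a smooth $s:\KK\to\KK$ with $s(x)=x$ for $|x|\le4$, with $s(x)=5x/|x|$ for $|x|\ge5$, and with $4\le|s|\le5$ in between. Start from $s(\tau x)$, but in the real case use $-s(\tau(x-1))$ for $x\ge1/2$. On $\{|x-2|<1/4\}$ this map does not depend on the parameters. Modify it in a compact part of this set, in a fixed way, so that it equals $\iota\psi(|x-2|)$ on $P$ and has modulus in $[4,5]$ on the rest of the set. This is possible because the boundary values are all negative in the real case, and have winding number zero in the complex case. Then add $\gamma x+2(1+b^n)/u=o(1)$ times a fixed cut-off function that equals $1$ on $P$ and is supported in the same set. Finally, cut off between $|x|=7$ and $|x|=8$.

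For $\tilde g\in\cG$ put
$$\cT\tilde g(x)=\frac ru\,\tilde g\Big(\frac{x-2}r\Big),\qquad g=\hat g+\cT\tilde g,\qquad F=F_{g,b}.$$
The map $\cT\tilde g$ is supported in $J$, and $g\in\cG$. Define an affine isomorphism of $\KK^2$ by
$$R(x,y)=\Big(2+rx,\ \frac{u_{n-1}(2+rx)+b^{n-1}(2+ry)}u\Big).$$

\subsection{Some lemmas}

\begin{Lem}\label{renorm}
We have $R(Q)\subset Q$ and $F^n\circ R=R\circ F_{\tilde g,b^n}$ on $Q$. Let $(\tilde x_i)_{i\ge-1}$ describe the $F_{\tilde g,b^n}$-orbit of $z\in Q$, and let $(x_j)_{j\ge-1}$ describe the $F$-orbit of $Rz$. Then $x_j\in J$ if $n$ divides $j$, and $x_j\in A$ otherwise. For two such orbits,
$$\sup_{j\ge-1}|x_j-x_j'|\le r\sup_{i\ge-1}|\tilde x_i-\tilde x_i'|.$$
\end{Lem}
\begin{proof}
Consider the linear equation $x_{j+1}+bx_{j-1}=\tau x_j$ for $0<j<n$. Its characteristic roots are $a$ and $\lambda$, so its solutions are
\begin{equation}\label{interp}
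x_j=(u_jx_n+b^ju_{n-j}x_0)/u.
\end{equation}
Since $\tau>1+b$, the maximum of $|x_j|$ is attained at an endpoint. Hence
\begin{equation}\label{max}
|x_j|\le\frac{1+b}\tau\max\{|x_0|,|x_n|\}\qquad(0<j<n).
\end{equation}
If the linear equation holds for $0<|j|<n$, then \eqref{interp} gives
$$u(x_1+bx_{-1}-\gamma x_0)=x_n+b^nx_{-n}.$$
If moreover $x_0\in P$, then by (g2) equation \eqref{rec} at $j=0$ is equivalent to
\begin{equation}\label{return}
(x_n-2)+b^n(x_{-n}-2)=r\,\tilde g\Big(\frac{x_0-2}r\Big)+\iota u\,\psi(|x_0-2|).
\end{equation}

Now define $x_{in}=2+r\tilde x_i\in J$ for $i\ge-1$, and fill in the other terms by \eqref{interp}. By \eqref{max} these terms lie in $A$, so \eqref{rec} holds at their indices. By \eqref{return} it also holds at the indices $in$, $i\ge0$. Since $(x_{in},x_{in-1})=R(\tilde x_i,\tilde x_{i-1})$, the conjugacy and the inclusion $R(Q)\subset Q$ follow. The last assertion is \eqref{max} applied to differences.
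\end{proof}

We shall use two classical facts. Every $\omega$-limit set is internally chain transitive. An internally chain transitive compact invariant set is hyperbolic if no nonzero tangent vector over it has a bounded two-sided orbit under the derivative \cite{Se,CFS}.

\begin{Lem}\label{tame}
Suppose that the forward $F$-orbit of $z$ never enters $R(Q)$. Then $\Omega=\omega(F,z)$ is a hyperbolic set in the real case, and a periodic orbit in the complex case.
\end{Lem}
\begin{proof}
\textbf{Step 1: orbits that reach $|x|\ge5/2$.} Replacing $z$ by an iterate, assume that $|x_j|\le7$ for all $j\ge-1$. Suppose that $|x_j|\ge5/2$ for some $j\ge0$. By (g4), the same holds for all later $j$. In the real case, the orbit then converges to a fixed point whose eigenvalues have modulus $\sqrt b$. In the complex case, multiplying \eqref{rec} by $\bar x_j$ gives
$$\operatorname{Im}(\bar x_jx_{j+1})=b\operatorname{Im}(\bar x_{j-1}x_j),\qquad\operatorname{Re}(\bar x_jx_{j+1})>0.$$
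The angles between successive terms decay exponentially, so $x_j/|x_j|$ converges. By \eqref{rec}, so does $x_j$.

We may therefore assume that $|x_j|<5/2$ for all $j\ge0$. Then $|g(x_j)|<3$ for $j\ge1$. By (g3), every orbit in $\Omega$ is a two-sided sequence in $A\cup B\cup P$. Also, $\Omega$ misses the open set $R(\operatorname{int}Q)$.

\textbf{Step 2: visits to $P$.} For any bounded two-sided sequence $(x_j)$, put $w_j=(\tau x_j-x_{j+1}-bx_{j-1})/a$. Telescoping gives
$$x_1-\lambda x_0=\sum_{i\ge1}a^{1-i}w_i,\qquad ax_{-1}-x_0=a\sum_{i\ge1}\lambda^{i-1}w_{-i}.$$
Therefore
\begin{equation}\label{green}
a^{n-1}(x_1+bx_{-1}-2\lambda x_0)=\sum_{i\ge1}a^{n-i}w_i+\sum_{i\ge1}a^n\lambda^iw_{-i}.
\end{equation}
Now let $(x_j)$ be an orbit in $\Omega$. Then $w_j=x_j+o(1)$. Moreover, $w_j=0$ if $x_j\in A$, and $\operatorname{Re}w_j\ge0.9$ otherwise.

Suppose that $x_0\in P$. By (g2), the left side of \eqref{green} equals $2+\vartheta+\iota\Psi$, where
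$$\Psi=a^{n-1}\psi(|x_0-2|),\qquad|\vartheta|\le6r+o(1).$$
Its real part is at most $2.1$. All terms on the right have nonnegative real part, so each $w_j$ whose coefficient is at least $a$ must vanish. By \eqref{adm}, the remaining terms other than $w_n$ add up to $o(1)$. Thus
\begin{equation}\label{next}
x_1,\dots,x_{n-1}\in A,\qquad x_n=2+\vartheta+\iota\Psi+o(1).
\end{equation}

If $\Psi\le r$, then $|x_n-2|<8r$. Applying \eqref{next} at time $n$ gives $|x_{2n}-2|<8r$, with the intermediate terms in $A$. By \eqref{interp}, $(x_{2n},x_{2n-1})\in R(\operatorname{int}Q)$, which is excluded. So $\Psi>r$. By convexity of $\psi$, every orbit in $\Omega$ with $x_0\in P$ satisfies
\begin{equation}\label{slope}
x_0\notin J,\qquad a^{n-1}\psi'(|x_0-2|)\ge20.
\end{equation}

\textbf{Step 3: the real case.} Suppose that some nonzero tangent vector over $\Omega$ has a bounded orbit. It gives a solution of
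$$\xi_{j+1}+b\xi_{j-1}=g'(x_j)\xi_j,\qquad\sup_{j\in\mathbb Z}|\xi_j|=1.$$
If $x_j\in A\cup B$, then $|\xi_j|\le(1+b)/\tau<1/2$.

If $x_0\in P$, apply \eqref{green} to the sequence $(\xi_j)$. The corresponding numbers are $w_j'=(\tau-g'(x_j))\xi_j/a$, and they vanish when $x_j\in A$. We have $g'=-\tau$ on $B$, and $g'$ is bounded by an absolute constant on $P\setminus J$. Hence $|w_j'|\le2+o(1)\le3w_j$ when $x_j\notin A$. Comparing the two instances of \eqref{green},
$$a^{n-1}|g'(x_0)-2\lambda|\,|\xi_0|\le3\cdot2.1.$$
By (g2) and \eqref{slope}, the coefficient of $|\xi_0|$ is at least $20-2\lambda^n\ge19$. Thus $|\xi_0|<1/2$, and the same holds at every visit to $P$. This contradicts $\sup|\xi_j|=1$, so $\Omega$ is hyperbolic.

\textbf{Step 4: the complex case.} If $x_0\in P$, then \eqref{next} gives $\operatorname{Re}x_n\ge1.9$, so $x_n\in P$. Hence the set of points of $\Omega$ with $x_j\in P$ for some $0\le j<n$ is forward invariant. It is also clopen in $\Omega$, so by chain transitivity it is empty or all of $\Omega$. If it is empty, every orbit in $\Omega$ is a bounded solution of the linear equation, and $\Omega=\{0\}$.

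Otherwise every orbit in $\Omega$ visits $P$ exactly along a two-sided progression of step $n$. Let $x_0\in P$ and put $y_i=x_{in}-2$. By \eqref{return} and \eqref{slope},
$$y_{i+1}+b^ny_{i-1}=\iota u\,\psi(|y_i|),\qquad8r<|y_i|<9r.$$
The real parts form a bounded two-sided solution of $e_{i+1}=-b^ne_{i-1}$, so they vanish. Write $y_i=\iota v_i$ with $v_i$ real. Then $v_{i+1}\ge-9rb^n>-8r$, so every $v_i$ is positive, and
$$v_{i+1}+b^nv_{i-1}=u\,\psi(v_i).$$
If $(v_i')$ comes from another point of $\Omega$ with first coordinate in $P$, then \eqref{slope} and convexity give $20\sup_i|v_i-v_i'|\le2\sup_i|v_i-v_i'|$. So $v=v'$, and by \eqref{interp} the two points coincide. Therefore $\Omega$ is one periodic orbit.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Normalize $\rho$ so that $\rho(1)\le1$.

\textbf{Step 1: parameters and regularity.} Put $\eps_k=2^{-k-3}$ for $k\ge0$, so that $\prod_k(1-\eps_k)\ge3/4$. Take $a_0\ge a_*$ large and $b_0=a_0^{-2}$. Given $a_k$ and $b_k$, choose an admissible $n_k\ge2$ such that
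\begin{equation}\label{choice}
\theta_k:=Ca_k^{1-\eps_kn_k}\le2^{-k}\rho(t_k),\qquad\text{where }t_k:=r^{k+1}a_k^{-n_k}.
\end{equation}
This is possible because $\theta_k/t_k^{\eps_k}$ does not depend on $n_k$. Indeed, the admissible integers have bounded gaps and $\rho$ is increasing, so failure of \eqref{choice} for all of them would give $\rho(t)=O(t^{\eps_k})$. Put
$$a_{k+1}=a_k^{(1-\eps_k)n_k},\qquad b_{k+1}=b_k^{n_k}.$$
Then $a_{k+1}\ge a_k$ and $b_{k+1}\le a_{k+1}^{-2}$, so the construction continues.

Let $\hat g_k,\cT_k,R_k$ correspond to $(a_k,b_k,n_k)$, and define
$$g_k=\hat g_k+\cT_k\hat g_{k+1}+\cT_k\cT_{k+1}\hat g_{k+2}+\cdots.$$
The operator $\cT$ multiplies first derivatives by $1/u\le a^{1-n}$ and second derivatives by $1/(ru)$. By (g5), each term $\phi=\cT_i\cdots\cT_k\hat g_{k+1}$, $0\le i\le k$, satisfies $|D\phi|\le\theta_k\le2^{-k}$ and $|D^2\phi|\le\theta_k/t_k$. By concavity of $\rho$ and \eqref{choice},
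$$|D\phi(x)-D\phi(y)|\le2\theta_k\min\Big\{1,\frac{|x-y|}{t_k}\Big\}\le2\theta_k\frac{\rho(|x-y|)}{\rho(t_k)}\le2^{1-k}\rho(|x-y|).$$
So all the series converge in $C^1$, and $g_0$ is $C^{1+\rho}$ with $|Dg_0|\le Ca_0+2$. The partial sums lie in $\cG$. Hence $g_k\in\cG$ and $g_k=\hat g_k+\cT_kg_{k+1}$, so Lemmas \ref{renorm} and \ref{tame} apply to each $F_k=F_{g_k,b_k}$.

\textbf{Step 2: the limit sets.} Put $N_k=n_0\cdots n_{k-1}$ and $Q_k=R_0\cdots R_{k-1}(Q)$, with $N_0=1$ and $Q_0=Q$. Induction on Lemma \ref{renorm} shows the following. The sets $Q_k$ decrease. The map $F_0^{N_k}|_{Q_k}$ is affinely conjugate to $F_k|_Q$. Points of $Q_k$ return to $Q_k$ exactly at the multiples of $N_k$, so the sets $F_0^j(Q_k)$, $0\le j<N_k$, are pairwise disjoint. Each of them has diameter at most $16r^k$ in the maximum norm. It follows that
$$\cO=\bigcap_{k\ge0}\ \bigcup_{0\le j<N_k}F_0^j(Q_k)$$
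is invariant and conjugate to the odometer $\varprojlim\mathbb Z/N_k\mathbb Z$. It is not hyperbolic, because it is not expansive.

Every orbit of $F_0$ enters $Q_0$. An orbit that enters all the $Q_k$ is asymptotic to an orbit in $\cO$. If an orbit enters $Q_k$ but never $Q_{k+1}$, apply Lemma \ref{tame} to $F_k$, whose limit sets lie in $\operatorname{int}Q$, and use the affine conjugacy. The $\omega$-limit set is then hyperbolic in the real case, and a periodic orbit in the complex case.

\textbf{Step 3: the exponents.} Let $\mu$ be the unique invariant measure on $\cO$. Put $e=\dim_{\mathbb R}\KK$, and let $\chi_1\ge\dots\ge\chi_{2e}$ be the exponents of $\mu$. Since $|\det DF_0|=b_0^e$, their sum is $e\log b_0$.

The origin is a fixed point of $F_k$ with eigenvalues $a_k$ and $b_k/a_k$, each of multiplicity $e$. It gives a periodic point of $F_0$ in $Q_k$ whose $e$ largest exponents equal
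$$\frac{\log a_k}{N_k}=\log a_0\prod_{i<k}(1-\eps_i)\ge\frac34\log a_0.$$
The measures on these periodic orbits converge to $\mu$. The sum of the $e$ largest exponents of an ergodic measure $\nu$ is $\inf_j\frac1j\int\log\|\wedge^eDF_0^j\|\,d\nu$, which is upper semicontinuous in $\nu$. So $\chi_1+\dots+\chi_e\ge\frac34e\log a_0$.

In the real case this gives $\chi_1>0>\chi_2$. In the complex case, $\|DF_0\|\le C'a_0$ and $\|DF_0^{-1}\|\le C'a_0/b_0$ for an absolute constant $C'$. Hence, for large $a_0$,
$$\chi_2\ge\tfrac32\log a_0-\log(C'a_0)>0,\qquad\chi_3\le2\log b_0-\chi_4\le\log(C'a_0b_0)<0.$$
Thus $\mu$ is hyperbolic in both cases.

\textbf{Step 4: passing to $M$.} Let $q=\dim M-2e\ge0$. Choose a smooth compactly supported function $\beta:\KK\times\mathbb R^q\to[0,1]$ with $\beta(y,z)=1$ for $|y|,|z|\le10$ and $|\partial_y\beta|\le b_0/12$. Put
$$\Phi(x,y,z)=(\beta(y,z)g_0(x)-b_0y,\ x,\ z/4).$$
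Since $y\mapsto\beta(y,z)g_0(x)$ is $b_0/2$-Lipschitz, $\Phi$ is a $C^{1+\rho}$ diffeomorphism. Every orbit eventually stays in $\{|x|,|y|,|z|\le7\}$, near which $\Phi$ is the product of $F_0$ and a contraction. Outside a compact set, $\Phi$ equals $L(x,y,z)=(-b_0y,x,z/4)$. In the coordinates $v=(x,\sqrt{b_0}\,y,z)$, the map $L$ is the product of $\sqrt{b_0}$ times a rotation and $z\mapsto z/4$. So $2L=\exp\Theta$ for a linear map $\Theta$ with $\langle\Theta v,v\rangle\le0$.

Choose a Morse function on $M$, and a metric that is Euclidean in a Morse chart at a minimum. A suitable time map $f_0$ of the negative gradient flow equals $v\mapsto v/2$ on a ball $D$ in that chart, and all its orbits converge to hyperbolic fixed points. Multiply the vector field $\Theta v$ by a nonnegative cut-off function that is supported in $D$ and equals $1$ near $0$. Let $\varphi$ be the time-one map of the resulting field. Then $f_1=f_0\circ\varphi$ satisfies $|f_1(v)|\le|v|/2$ on $D$, and $f_1=L$ on a smaller ball $D'$ about $0$.

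On $D'$, replace $f_1$ by $v\mapsto\kappa\Phi(v/\kappa)$ with $\kappa>0$ small. This gives a $C^{1+\rho}$ diffeomorphism $f$ of $M$ with $f(D')=L(D')\subset D'$. Orbits that never enter $D'$ converge to hyperbolic fixed points. The other orbits are described by Step 2. The copy of $\mu$ is hyperbolic by Step 3.

Points with $\omega$-limit set $\cO$ are generic for $\mu$, so the real case proves item (1). In the complex case, every orbit is asymptotic to a periodic orbit or to an orbit in $\cO$. Hence there is no irregular point, and the topological entropy is zero by the variational principle. Two distinct points, each periodic or in $\cO$, are never proximal. So every proximal pair is asymptotic, and there is no Li--Yorke pair. This proves item (2).\qed

\section{Comments and questions}\label{s-comments}

\subsection{Scrambled sets have zero Bowen entropy}
Let $S$ be DC1-scrambled. Fix $x\in S$, numbers $\eps,\eta>0$, and a cover of $M$ by $q$ sets of diameter less than $\eps$. For each $y\in S$ there are infinitely many $n$ such that $d(f^jx,f^jy)<\eps$ for all but at most $\eta n$ of the times $0\le j<n$. For a given $n$, the points with this property are covered by $\sum_{i\le\eta n}\binom niq^i$ sets of $d_n$-diameter at most $2\eps$. The exponential growth rate of this number tends to $0$ with $\eta$. Hence $S$ has zero Bowen entropy, and packing entropy cannot be replaced by Bowen entropy in Theorems \ref{thmA} and \ref{thmB}.

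\subsection{Second category under exponential specification}
In \cite[Section 7.3]{HT} it is asked whether two particular residual sets, in certain systems with exponential specification, contain $\alpha$-DC1-scrambled sets of second category. In such a system every residual set does.

Indeed, given $y$ and $z$, trace $y$ at time $0$ and the orbit of $z$ on $[m,n]$, and let $n\to\infty$. This gives points $x$ arbitrarily close to $y$ with $\sum_{j\ge0}d(f^jx,f^jz)<\infty$. Specification also provides the sets $C_0,C_1$ used in Lemma \ref{avoid}. The first part of the proof of Lemma \ref{residual} uses nothing else, so the $\alpha$-DC1-scrambled pairs are residual. Now apply Theorem \ref{free}(1) to a dense $G_\delta$ subset of the given set.

\subsection{Two questions}
For the four meager classes, we know that the bound $h(p)$ is optimal whenever $h(p)=h^P(\Trans(H))$, as in Remark \ref{rem-opt}. We have not determined the optimal bound in general.

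\begin{Ques}
For $i\ne2$, is $h^P(\Gamma_i)$ always the supremum of the packing entropies of the $\alpha$-DC1-scrambled subsets of $\Gamma_i$?
\end{Ques}

Theorem \ref{thmC}(1) determines the regularity needed in Theorem \ref{known} in every dimension. Our proof of the stronger item (2) uses two unstable directions.

\begin{Ques}
Does Theorem \ref{thmC}(2) hold in dimensions two and three?
\end{Ques}

\end{document}
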